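\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=3.5cm,right=3.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{Mtheorem}{Main Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vep}{\varepsilon}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\Hol}{\operatorname{Hol}_\alpha}
\newcommand{\Minv}{\mathcal{M}_{inv}}
\newcommand{\Merg}{\mathcal{M}_{erg}}

\begin{document}

\title{Symbolic extensions in dimension three via weighted volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Burguet and Liao on symbolic extensions of three-dimensional $\mathcal C^r$ diffeomorphisms, including their entropy formula, for every $r>1$. The proof compares the integrals of a power of the derivative over large and small dynamical balls. It uses no Pesin charts and no invariant manifolds.
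\end{abstract}

\maketitle

\section{Introduction}

A dynamical system has a symbolic extension when it is a topological factor of a subshift on finitely many symbols. M.~Boyle and T.~Downarowicz \cite{BD} showed that the existence of such extensions, and the entropies they can have, are decided by a semicontinuity property of entropy at small scales.

For smooth systems the answer varies with the regularity. A $\mathcal C^\infty$ map has a symbolic extension which adds no entropy \cite{Yom,Buz,BFF}, whereas a $\mathcal C^1$ diffeomorphism may have no symbolic extension at all \cite{DN}. T.~Downarowicz and S.~Newhouse \cite{DN} conjectured existence in the intermediate classes. After the one-dimensional case \cite{DM} and the case of surfaces \cite{B11,B12}, D.~Burguet and G.~Liao obtained the following result. The notation is explained in Section~\ref{sec:pre}.

\begin{Mtheorem}[Burguet--Liao \cite{BL}]
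Let $r>1$. Every $\mathcal C^r$ diffeomorphism $f$ of a compact $3$-dimensional manifold $M$ has a symbolic extension $\pi:(Y,S)\to(M,f)$ such that, for every $\mu\in\Minv(f)$,
$$\max_{\xi\in\Minv(S),\ \pi\xi=\mu}h(S,\xi)=h(f,\mu)+\frac{\lambda_1^+(f,\mu)+\lambda_2^+(f,\mu)}{r-1}.$$
\end{Mtheorem}

The difficulty is to bound the entropy hidden below a fixed scale for a measure with one positive exponent. In \cite{BL} this entropy is transferred to curves by means of Lyapunov metrics, cone fields and fake center-stable manifolds, and the Reparametrization Lemma of \cite{B12} is then invoked. C.~Luo and D.~Yang \cite{LY25} obtain such a bound from Pesin unstable manifolds, Ledrappier--Young theory and a count of iterated reparametrizations. Recently they proved existence in all dimensions by another method \cite{LY26}. That theorem concerns $\mathcal C^{1,\alpha}$ maps and has the coefficient $1/\alpha\geq1$, so it does not give the formula above when $r>2$.

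Our proof is a packing argument. Let $g$ be an iterate of $f$ or $f^{-1}$, let $s>1/(r-1)$, and give Lebesgue measure the weight $\|Dg^n\|^{1+s}$. A dynamical ball of a fixed small radius has weighted volume at most $C^n\prod_{j<n}\|D_{g^jx}g\|^s$. A typical dynamical ball of any radius has weighted volume at least $e^{ns\lambda_1-o(n)}$. The quotient of the two bounds controls the hidden entropy. The upper bound follows from Fubini's theorem and an integral inequality which iterates by itself, so there are no itineraries of reparametrizations to count. The lower bound follows from one application of Brouwer's theorem, which replaces the whole construction of invariant manifolds.

Both bounds are proved in full. Besides textbook ergodic theory, we use only the theorem of Boyle and Downarowicz, Katok's entropy formula, Oseledets' theorem and Ruelle's inequality.

Several ideas are borrowed. Estimating entropy by an integral of the derivative goes back to F.~Przytycki \cite{Prz} (see also \cite{Koz,Zang}). Our lower bound is a variant of a lemma which he obtained from Pesin theory, and we prove it by the classical Lyapunov--Perron method. Bounded curves are due to Burguet \cite{B24}. The calculus lemma in the Appendix is a summed form of the basic step of his reparametrizations \cite{B12,B24}, which builds on \cite{Yom,DM}. The use of $f^{-1}$ comes from \cite{BL}, and the formulation of the entropy bounds with partitions follows \cite{LY25}.

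Section~\ref{sec:vol} contains the two volume estimates and the entropy bound. The Main Theorem is deduced in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:pre}

Manifolds are smooth and have no boundary. We take $r$ finite (see Remark~\ref{rem} for $r=\infty$) and write $r-1=q+\alpha$, where $q\geq0$ is an integer and $0<\alpha\leq1$.

\subsection{Entropy and the Symbolic Extension Theorem}
For a continuous map $f$ of a metric space $(X,d)$, the dynamical balls are
$$B_n(x,\vep,f)=\{y\in X:\ d(f^jx,f^jy)\leq\vep\text{ for }0\leq j\leq n\}.$$
Suppose that $X$ is compact and that $f$ is a homeomorphism with finite topological entropy. We write $\Minv(f)$ for the invariant probability measures, with the weak-$*$ topology, and $\Merg(f)$ for the ergodic ones. Partitions are finite and Borel, $P^n=\bigvee_{0\leq j<n}f^{-j}P$, and $h(f,\nu,P)=\lim_n\frac1nH_\nu(P^n)$.

For $\nu\in\Merg(f)$, let $\mathcal N(n,\delta)$ be the least number of balls $B_n(x,\delta,f)$ covering a set of measure at least $1/2$. Katok's formula \cite[Theorem 1.1]{Kat} reads
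\begin{equation}\label{katok}
h(f,\nu)=\lim_{\delta\to0}\limsup_{n\to\infty}\frac1n\log\mathcal N(n,\delta).
\end{equation}

Let $\bar f$ be the product of $f$ with an irrational rotation of the circle, and put $\bar\nu=\nu\times\Leb$. By \cite{Lin} there is a refining sequence $(Q_k)$ of partitions of the product space, with diameters tending to zero, whose boundaries are null for every $\bar f$-invariant measure. The functions $h_k(\nu)=h(\bar f,\bar\nu,Q_k)$ form the reference entropy structure of $f$ \cite{BD,Dow}. Note that $h_k(\nu)\leq h(\bar f,\bar\nu)=h(f,\nu)$.

\begin{theorem}[Symbolic Extension Theorem {\cite[Theorem 5.5]{BD}}]\label{SEX}
Let $F$ be a bounded affine function on $\Minv(f)$ such that $F-h_k$ is nonnegative and upper semicontinuous for every $k$. Then some symbolic extension $\pi:(Y,S)\to(X,f)$ satisfies $\max_{\pi\xi=\mu}h(S,\xi)=F(\mu)$ for all $\mu\in\Minv(f)$.
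\end{theorem}

\subsection{Lyapunov exponents}
Let $g$ be a $\mathcal C^r$ diffeomorphism of a compact Riemannian manifold $M$ of dimension $\mathsf d$. Call $x\in M$ \emph{regular} if there are numbers $\lambda_1(g,x)\geq\dots\geq\lambda_{\mathsf d}(g,x)$ and a basis of unit vectors $e^1,\dots,e^{\mathsf d}$ of $T_xM$ such that, for all $k$,
$$\tfrac1n\log|D_xg^ne^k|\to\lambda_k(g,x),\qquad \tfrac1n\log\|\wedge^kD_xg^n\|\to\lambda_1(g,x)+\dots+\lambda_k(g,x).$$
By Oseledets' theorem \cite{Ose}, regular points have full measure for every $\nu\in\Minv(g)$. We denote by $\lambda_k(g,\nu)$ and $\lambda_k^+(g,\nu)$ the integrals of $\lambda_k(g,\cdot)$ and of its positive part. They are independent of the metric. Put
$$\Lambda(g,\nu)=\lambda_1^+(g,\nu)+\lambda_2^+(g,\nu),\qquad \varphi_g(x)=\log\max\left\{1,\|D_xg\|,\|\wedge^2D_xg\|\right\}.$$
The function $\Lambda(g,\cdot)$ is bounded, nonnegative and affine. Since $\lambda_1^++\lambda_2^+=\max\{0,\lambda_1,\lambda_1+\lambda_2\}$ at regular points, bounded convergence and subadditivity give
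\begin{equation}\label{subadd}
\Lambda(g,\nu)=\lim_{m\to\infty}\frac1m\int\varphi_{g^m}\,d\nu\leq\int\varphi_g\,d\nu.
\end{equation}
Ruelle's inequality \cite{Rue} states that $h(g,\nu)\leq\sum_k\lambda_k^+(g,\nu)$. Applied to $g$ and $g^{-1}$, it shows that an ergodic measure of positive entropy has $\lambda_1>0>\lambda_{\mathsf d}$.

\subsection{Estimates along a regular orbit}
We embed $M$ in some $\R^N$, once and for all, and use the induced Riemannian metric and the Euclidean distance. Compose $g$ with the nearest point projection of a tubular neighborhood onto $M$, and multiply by a cutoff function equal to $1$ near $M$. This gives a compactly supported $\mathcal C^r$ map $G:\R^N\to\R^N$ extending $g$. For $x\in M$, the map $D_xG$ equals $D_xg$ on $T_xM$ and vanishes on $(T_xM)^\perp$, so $\|D_xG\|=\|D_xg\|$. Fix $L$ such that
$$\|D_yG-D_zG\|\leq L|y-z|^\alpha\qquad\text{for all }y,z\in\R^N.$$
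Given $x\in M$, write $x_j=g^jx$, and set $A_{j,i}=D_{x_i}G^{j-i}$ for $j\geq i$ and $A_{j,i}=0$ for $j<i$. For a vector $u$ and a linear form $\ell$, we denote by $u\otimes\ell$ the map $z\mapsto\ell(z)u$.

\begin{lemma}\label{linear}
Let $x$ be regular, with $\lambda:=\lambda_1(g,x)>0\geq\lambda_2(g,x)$. There are vectors $u_j\in\R^N$ and linear forms $\ell_j$ on $\R^N$, $j\geq0$, with
$$|u_0|=1,\qquad\ell_j(u_j)=1,\qquad A_{j,i}u_i=u_j,\qquad\ell_j\circ A_{j,i}=\ell_i\qquad(i\leq j),$$
and numbers $K_n=e^{o(n)}$, $K_n\geq1$, with the following property. Setting $\Gamma_{j,i}=A_{j,i}-u_j\otimes\ell_i$, we have for all $0\leq i,j\leq n$
$$|u_j|\leq K_ne^{j\lambda},\qquad\|\ell_j\|\leq K_ne^{-j\lambda},\qquad\|A_{j,i}\|\leq K_ne^{(j-i)\lambda},\qquad\|\Gamma_{j,i}\|\leq K_n.$$
\end{lemma}

\begin{proof}
Let $e_j^k=D_xg^je^k$. Let $(\ell_j^k)_k$ be the basis dual to $(e_j^k)_k$, extended by zero on $(T_{x_j}M)^\perp$. By Cramer's rule and regularity,
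$$\|\ell_j^k\|\leq\frac{\prod_{k'\neq k}|e_j^{k'}|}{|e_j^1\wedge\dots\wedge e_j^{\mathsf d}|}=e^{-j\lambda_k+o(j)}.$$
Hence $\|e_j^k\otimes\ell_i^k\|\leq e^{(j-i)\lambda_k+o(n)}$, uniformly in $0\leq i,j\leq n$. Take $u_j=e_j^1$ and $\ell_j=\ell_j^1$. The operator $\Gamma_{j,i}$ equals $\sum_{k\geq2}e_j^k\otimes\ell_i^k$ if $j>i$, equals $\Id-u_i\otimes\ell_i$ if $j=i$, and equals $-u_j\otimes\ell_i$ if $j<i$. In each case its norm is at most $e^{o(n)}$. The bound on $A_{j,i}$ follows.
\end{proof}

\subsection{H\"older norms}
For a vector or matrix valued function $v$ on $[0,1]$, let $\Hol(v)$ be its $\alpha$-H\"older constant, and put
$$[v]=\sum_{k=1}^q\|v^{(k)}\|_\infty+\Hol(v^{(q)}),\qquad\|v\|_*=\|v\|_\infty+[v].$$
For an interval $I=[t_0,t_0+|I|]\subset[0,1]$ of positive length, put $v_I(t)=v(t_0+|I|t)$. Clearly $|v(t)-v(t')|\leq[v]$ and $[v_I]\leq|I|^\alpha[v]$. There are constants $c=c(r,N)\geq1$ and $L'=L'(r,G)$ such that, for $\R^N$-valued $v,\sigma$ and matrix valued $A$ of finite norm,
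\begin{align}
\|Av\|_*&\leq c\,\|A\|_*\|v\|_*,\label{product}\\
[v]&\leq c\,\big(\|v\|_\infty+\Hol(v^{(q)})\big),\label{interp}\\
[DG\circ\sigma]&\leq L'\|\sigma'\|_*^\alpha\qquad\text{if }\|\sigma'\|_*\leq1.\label{chain}
\end{align}
Indeed, \eqref{product} is the Leibniz rule. For \eqref{interp}, the derivatives of order at most $q$ of $v$ and of its Taylor polynomial of degree $q$ differ by at most $\Hol(v^{(q)})$, and all norms on polynomials of degree at most $q$ are equivalent. Inequality \eqref{chain} is immediate for $q=0$. For $q\geq1$, the derivatives of $DG\circ\sigma$ of orders $1,\dots,q$ are sums of terms $(D^{i+1}G\circ\sigma)(\sigma^{(k_1)},\dots,\sigma^{(k_i)})$ with $1\leq i,k_1,\dots,k_i\leq q$. The supremum and the H\"older constant of the first factor are bounded in terms of $G$, and those of the other factors are at most $\|\sigma'\|_*$.

\section{Tail entropy and weighted volume}\label{sec:vol}

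In this section $M$ has any dimension $\mathsf d\geq2$, and $s>1/(r-1)$ is fixed. We bound the entropy which a fine partition fails to see (compare \cite[Theorem 2.1]{LY25}).

\begin{prop}\label{key}
There is $C=C(r,s,N)\geq1$ with the following property. For every $\mathcal C^r$ diffeomorphism $g$ of $M$ there is $\vep_g>0$ such that
$$h(g,\nu)\leq h(g,\nu,P)+s\left(\int\log\|Dg\|\,d\nu-\lambda_1(g,\nu)\right)+\log C$$
for every partition $P$ of diameter at most $\vep_g$ and every $\nu\in\Merg(g)$ with $\lambda_1(g,\nu)>0\geq\lambda_2(g,\nu)$.
\end{prop}

It is essential that $C$ does not depend on $g$. We write $B_n(x,\vep)$ for the ball $B_n(x,\vep,G)\subset\R^N$. Define the \emph{weighted volume} $W_n$ of a Borel set $B\subset\R^N$, and the function $\Pi_n$ on $M$, by
$$W_n(B)=\int_B\|D_yG^n\|^{1+s}\,dy,\qquad\Pi_n(x)=\prod_{j=0}^{n-1}\|D_{g^jx}g\|.$$
The proposition follows from two estimates.

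\begin{lemma}\label{upper}
There are $C=C(r,s,N)\geq1$ and $\vep=\vep(r,G)>0$ such that, for all $x\in M$ and $n\geq1$,
$$W_n(B_n(x,\vep))\leq C^n\,\Pi_n(x)^s.$$
\end{lemma}

\begin{lemma}\label{lower}
Let $x$ be regular, with $\lambda:=\lambda_1(g,x)>0\geq\lambda_2(g,x)$. Then, for every $\delta>0$,
$$\liminf_{n\to\infty}\frac1n\log W_n(B_n(x,\delta))\geq s\lambda.$$
\end{lemma}

\begin{proof}[Proof of Proposition \ref{key}]
Take $C$ and $\vep$ from Lemma~\ref{upper}, and let $\vep_g=\vep/2$. Write $\lambda=\lambda_1(g,\nu)$ and $\chi=\int\log\|Dg\|\,d\nu$. Fix $\gamma>0$ and $0<\delta\leq\vep/2$. Let $X_n$ be the set of $x\in M$ such that
$$\nu(P^{n+1}(x))\geq e^{-n(h(g,\nu,P)+\gamma)},\qquad\Pi_n(x)\leq e^{n(\chi+\gamma)},\qquad W_n(B_n(x,\delta))\geq e^{n(s\lambda-\gamma)}.$$
By the Shannon--McMillan--Breiman theorem, Birkhoff's theorem and Lemma~\ref{lower}, we have $\nu(X_n)>1/2$ for large $n$.

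Choose a maximal set $Z\subset X_n$ for which the balls $B_n(z,\delta)$, $z\in Z$, are disjoint. The balls $B_n(z,2\delta)$ cover $X_n$, so $\mathcal N(n,2\delta)\leq\sharp Z$. At most $e^{n(h(g,\nu,P)+\gamma)}$ atoms of $P^{n+1}$ meet $Z$. If $z,z_0\in Z$ lie in the same atom, then $B_n(z,\delta)\subset B_n(z_0,\vep)$. Comparing weighted volumes in each atom by Lemma~\ref{upper}, we get
$$\sharp Z\leq e^{n(h(g,\nu,P)+\gamma)}\cdot\frac{C^ne^{ns(\chi+\gamma)}}{e^{n(s\lambda-\gamma)}}.$$
Apply \eqref{katok} and let $\gamma\to0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{upper}]
Choose $0<\vep\leq1/8$ with $(L+L')(9\vep)^\alpha\leq\min_{x\in M}\|D_xg\|$. Put $C_1=(4c)^sC_0$, where $C_0$ is the constant of Lemma~\ref{cover} in the Appendix.

Call a curve $\sigma:[0,1]\to\R^N$ \emph{bounded} if $\sigma'$ does not vanish and $[\sigma']\leq\frac12\min|\sigma'|$. In that case $\|\sigma'\|_*\leq2\min|\sigma'|$, and every $\sigma_I$ is bounded too. We claim that, for all $n\geq0$, all $x\in M$ and all bounded curves $\sigma$,
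\begin{equation}\label{curve}
\int_{\sigma^{-1}B_n(x,\vep)}|(G^n\circ\sigma)'(t)|^{1+s}\,dt\leq C_1^n\,\Pi_n(x)^s\max|\sigma'|^s.
\end{equation}
This inequality is invariant under affine changes of parameter: after division by $|I|^s$, inequality \eqref{curve} for $\sigma_I$ is inequality \eqref{curve} for $\sigma$ with the integral and the maximum restricted to $I$.

We first reduce to short curves. We may assume that $\sigma$ meets the Euclidean ball $B_0(x,\vep)$. With $\kappa=\min|\sigma'|$ we have $|\sigma'-\sigma'(0)|\leq\kappa/2$, hence $|\sigma(t)-\sigma(t')|\geq\frac\kappa2|t-t'|$. So $\sigma^{-1}B_0(x,\vep)$ lies in an interval $I$ with $|I|\leq4\vep/\kappa$. Replacing $\sigma$ by $\sigma_I$, we may assume that $\|\sigma'\|_*\leq8\vep\leq1$. This already proves \eqref{curve} for $n=0$.

Now let $n\geq1$ and assume the claim for $n-1$. The curve $\sigma$ stays within $9\vep$ of $x$, so \eqref{chain} and the choice of $\vep$ give $\|DG\circ\sigma\|_*\leq2\|D_xg\|$. By \eqref{product}, the function $v=(G\circ\sigma)'$ satisfies
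$$\|v\|_*\leq4c\,\|D_xg\|\max|\sigma'|.$$
Lemma~\ref{cover} covers $\{v\neq0\}$ by intervals $I$ such that each $(G\circ\sigma)_I$ is bounded and $\sum_I\max_I|v|^s\leq C_0\|v\|_*^s$. The integrand in \eqref{curve} vanishes where $v=0$, and $G$ maps $B_n(x,\vep)$ into $B_{n-1}(gx,\vep)$. By the induction hypothesis for the curves $(G\circ\sigma)_I$, the integral is therefore at most
$$C_1^{n-1}\,\Pi_{n-1}(gx)^s\sum_I\max_I|v|^s\leq C_1^n\,\Pi_n(x)^s\max|\sigma'|^s.$$
This proves the claim.

The ball $B_n(x,\vep)$ lies in the unit cube centered at $x$. For each $i$, this cube is a union of unit segments parallel to the $i$-th axis, and these are bounded curves. By \eqref{curve} and Fubini's theorem,
$$\int_{B_n(x,\vep)}|\partial_iG^n(y)|^{1+s}\,dy\leq C_1^n\,\Pi_n(x)^s.$$
As $\|DG^n\|\leq N\max_i|\partial_iG^n|$, the lemma holds with $C=N^{2+s}C_1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lower}]
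We use the notation of Lemma~\ref{linear}, with $K=K_n$. Fix $\gamma>0$, and put $\rho=e^{-\gamma n}$ and $B=B_n(x,\rho)$. Throughout the proof $n$ is large, so that $B\subset B_n(x,\delta)$.

\smallskip
\emph{The derivative on $B$.} For $y\in B$, the map $D_yG^n$ is the product of the $n$ factors $A_{j+1,j}+\Delta_j$, where $\|\Delta_j\|\leq L\rho^\alpha$. Expand this product. A term containing $k$ of the $\Delta_j$ contains $k+1$ blocks $A_{j,i}$ of total length $n-k$, so its norm is at most $K^{k+1}e^{n\lambda}(L\rho^\alpha)^k$. Since $\ell_n(A_{n,0}u_0)=1$ and $\|\ell_n\|\leq Ke^{-n\lambda}$, summing over the terms with $k\geq1$ gives
\begin{equation}\label{distortion}
|\ell_n(D_yG^nu_0)-1|\leq K^2\big((1+KL\rho^\alpha)^n-1\big)\leq\tfrac12.
\end{equation}
The last inequality holds because $nK^3\rho^\alpha\to0$. In particular, $\|D_yG^n\|\geq e^{n\lambda}/(2K)$ on $B$.

\smallskip
\emph{The volume of $B$.} Define $\Phi:\R^N\to\R^N$ by
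$$\Phi(y)=\Gamma_{0,0}(y-x)+e^{n\lambda}\,\ell_n(G^ny-x_n)\,u_0.$$
Its derivative $\Id+u_0\otimes(e^{n\lambda}\ell_n\circ D_yG^n-\ell_0)$ has determinant $e^{n\lambda}\ell_n(D_yG^nu_0)$. By \eqref{distortion}, $|\det D\Phi|\leq2e^{n\lambda}$ on $B$. We show that $\Phi(B)$ contains every $b\in\R^N$ with $|b|\leq\rho^2$.

Let $R_i(z)=G(x_{i-1}+z)-x_i-A_{i,i-1}z$, so that $|R_i(z)|\leq L|z|^{1+\alpha}$. On the set of sequences $(z_0,\dots,z_n)$ with all $|z_j|\leq\rho$, consider the continuous map whose $j$-th component is
$$\Gamma_{j,0}b+e^{-n\lambda}\ell_0(b)\,u_j+\sum_{i=1}^n\Gamma_{j,i}R_i(z_{i-1}).$$
This vector has norm at most $2K^2\rho^2+nKL\rho^{1+\alpha}\leq\rho$. By Brouwer's theorem there is a fixed point $(z_j)$. By the definition of $\Gamma_{j,i}$, it has the form
$$z_j=A_{j,0}b+\sum_{i=1}^jA_{j,i}R_i(z_{i-1})+\tau u_j,$$
with $\tau\in\R$ independent of $j$. Hence $z_j=A_{j,j-1}z_{j-1}+R_j(z_{j-1})$, that is, $x_j+z_j=G(x_{j-1}+z_{j-1})$. So $y=x+z_0$ lies in $B$, and $G^ny-x_n=z_n$. From $z_0=b+\tau u_0$ we get $\Gamma_{0,0}z_0=b-\ell_0(b)u_0$. Since $\ell_n\circ\Gamma_{n,i}=0$ for $0\leq i\leq n$, the fixed point equation gives $\ell_n(z_n)=e^{-n\lambda}\ell_0(b)$. Thus $\Phi(y)=b$, as required.

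If $\omega$ is the volume of the unit ball of $\R^N$, it follows that
$$\omega\rho^{2N}\leq\Leb(\Phi(B))\leq\int_B|\det D\Phi|\leq2e^{n\lambda}\Leb(B).$$
Together with the bound on the derivative, this yields
$$W_n(B)\geq\left(\frac{e^{n\lambda}}{2K}\right)^{1+s}\frac{\omega\rho^{2N}}{2e^{n\lambda}}=e^{n(s\lambda-2N\gamma)+o(n)}.$$
Since $\gamma$ is arbitrary, the lemma is proved.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

Now $M$ has dimension $3$. Reversing time when necessary, we extend Proposition~\ref{key} to all invariant measures.

\begin{prop}\label{all}
Let $s>1/(r-1)$ and $m\geq1$, and let $C$ be as in Proposition~\ref{key}. For every partition $P$ of diameter at most $\min(\vep_{f^m},\vep_{f^{-m}})$ and every $\nu\in\Minv(f)$,
$$h(f,\nu)+s\Lambda(f,\nu)\leq h(f,\nu,P)+\frac sm\int\varphi_{f^m}\,d\nu+\frac{\log C}m.$$
\end{prop}

\begin{proof}
Let $g=f^m$. We have $h(g,\nu)=mh(f,\nu)$, $\Lambda(g,\nu)=m\Lambda(f,\nu)$ and $h(g,\nu,P)\leq mh(f,\nu,P)$. So it suffices to prove that, for all $\nu\in\Minv(g)$,
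\begin{equation}\label{forg}
h(g,\nu)\leq h(g,\nu,P)+s\left(\int\varphi_g\,d\nu-\Lambda(g,\nu)\right)+\log C.
\end{equation}
Each term is the average of its values on the ergodic components of $\nu$, so we may assume $\nu\in\Merg(g)$. If $h(g,\nu)=0$, then \eqref{forg} follows from \eqref{subadd}. Otherwise the exponents $\lambda_k=\lambda_k(g,\nu)$ satisfy $\lambda_1>0>\lambda_3$.

If $\lambda_2\leq0$, then $\Lambda(g,\nu)=\lambda_1$, and \eqref{forg} follows from Proposition~\ref{key}.

If $\lambda_2>0$, then $-\lambda_3$ is the only positive exponent of $g^{-1}$. In dimension three, $\|(D_xg)^{-1}\|=\|\wedge^2D_xg\|/|\det D_xg|$. Also $\int\log|\det Dg|\,d\nu=\lambda_1+\lambda_2+\lambda_3$. Therefore
$$\int\log\|Dg^{-1}\|\,d\nu+\lambda_3=\int\log\|\wedge^2Dg\|\,d\nu-\lambda_1-\lambda_2\leq\int\varphi_g\,d\nu-\Lambda(g,\nu).$$
Neither $h(g,\nu)$ nor $h(g,\nu,P)$ changes when $g$ is replaced by $g^{-1}$, so \eqref{forg} follows from Proposition~\ref{key} for $g^{-1}$.
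\end{proof}

\begin{proof}[Proof of the Main Theorem]
The function $F=h(f,\cdot)+\Lambda(f,\cdot)/(r-1)$ is bounded and affine, and $F\geq h_k$. By Theorem~\ref{SEX}, it remains to show that $F-h_k$ is upper semicontinuous at any given $\mu\in\Minv(f)$.

Fix $s>1/(r-1)$ and $m\geq1$. Choose $P$ as in Proposition~\ref{all}, with $\mu(\partial P)=0$, and let $\bar P$ be its lift to the product of $M$ with the circle. By subadditivity,
$$\psi(\nu):=h(\bar f,\bar\nu,\bar P\vee Q_k)-h_k(\nu)=\inf_{n\geq1}\frac1nH_{\bar\nu}(\bar P^n\,|\,Q_k^n).$$
The partitions on the right have $\bar\mu$-null boundaries, so each term of the infimum is continuous at $\mu$. Hence
$$\limsup_{\nu\to\mu}\psi(\nu)\leq\psi(\mu)\leq h(f,\mu)-h_k(\mu).$$
Since $F\leq h(f,\cdot)+s\Lambda(f,\cdot)$ and $h(f,\nu,P)-h_k(\nu)\leq\psi(\nu)$, Proposition~\ref{all} and the continuity of $\varphi_{f^m}$ give
$$\limsup_{\nu\to\mu}\,(F-h_k)(\nu)\leq h(f,\mu)-h_k(\mu)+\frac sm\int\varphi_{f^m}\,d\mu+\frac{\log C}m.$$
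The constant $C$ does not depend on $m$. Let $m\to\infty$, and then $s\to1/(r-1)$. By \eqref{subadd}, the right-hand side tends to $(F-h_k)(\mu)$.
\end{proof}

\begin{remark}\label{rem}
If $f$ is $\mathcal C^\infty$, Proposition~\ref{all} holds for every $s>0$, as one sees by taking a finite $r>1+1/s$. Letting $s\to0$ in the last proof gives the Main Theorem for $r=\infty$, with $F=h(f,\cdot)$.
\end{remark}

\appendix
\section{}

We prove the covering lemma used for Lemma~\ref{upper}. It is the source of the threshold $1/(r-1)$.

\begin{lemma}\label{cover}
Let $s>1/(r-1)$. There is $C_0=C_0(r,s,N)\geq1$ such that, for every $v:[0,1]\to\R^N$ with $\|v\|_*<\infty$, the set $\{v\neq0\}$ is a countable union of compact intervals $I$ of positive length satisfying
$$[v_I]\leq\tfrac12\min_I|v|\qquad\text{and}\qquad\sum_I\max_I|v|^s\leq C_0\|v\|_*^s.$$
\end{lemma}

\begin{proof}
We may assume $\|v\|_*=1$. For each $a\in\{1,\frac12,\frac14,\dots\}$ we cover the set $T_a=\{a/2<|v|\leq a\}$.

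Cut $[0,1]$ into at most $2a^{-1/(r-1)}$ intervals of length at most $a^{1/(r-1)}$. On each of them, the Taylor polynomial $p$ of $v$ of degree $q$ at an endpoint satisfies $|v-p|\leq a$. The part of this interval where $|p|^2<9a^2$ contains all its points of $T_a$, and it has at most $2q+1$ components because $|p|^2$ has degree at most $2q$.

Let $J$ be the closure of such a component. Then $\|v_J\|_\infty\leq4a$ and $\Hol((v_J)^{(q)})\leq|J|^{r-1}\leq a$, so $[v_J]\leq5ca$ by \eqref{interp}. Cut $J$ into $m=\lceil(30c)^{1/\alpha}\rceil$ equal intervals $I$, and keep those which meet $T_a$. They satisfy $[v_I]\leq a/6$, hence $a/3\leq|v|\leq2a$ on $I$. This gives the first inequality. Summing over all $a$, we obtain
$$\sum_I\max_I|v|^s\leq2(2q+1)m\sum_aa^{-1/(r-1)}(2a)^s,$$
and this geometric series converges because $s>1/(r-1)$.
\end{proof}

\end{document}
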